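\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\F{\mathbb F}
\def\ophi{\overline{\varphi}}

\title[Polynomials over Finite Nilpotent Rings]{Value Sets of Polynomials
over Finite Nilpotent Rings via a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of K\'arolyi and Szab\'o
on the complexity of solving an equation over a nilpotent ring of size $m$.
It consists of expanding one product in a group algebra and counting
dimensions. The same count also lowers their exponent from $m\log m$ to $m-1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
In the equation solvability problem a finite ring $R$ is fixed, and one has to
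decide whether a given polynomial $f$ in $n$ variables has a root in $R$.
Exhaustive search takes $|R|^n$ substitutions. Over a nilpotent ring
polynomially many are enough, since every value of $f$ is taken at a point with
a bounded number of nonzero coordinates. Horv\'ath \cite{Horvath} proved this
by Ramsey theory, as Goldmann and Russell \cite{GR} had done for nilpotent
groups, and the resulting exponent is very large. F\"oldv\'ari \cite{Foldvari}
obtained a smaller one from a matrix representation of $R$.

K\'arolyi and Szab\'o \cite{KS} showed that over a nilpotent ring of size $m$
the problem can be solved in time $O(\|f\|n^{m\log m})$, where $\|f\|$ is the
length of $f$. They pass from $f$ to a set function with values in an abelian
$p$-group, split the group into cyclic summands, and encode the function by a
system of polynomial congruences. A solution of this system is then thinned
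out by repeated use of Brink's restricted-variable Chevalley theorem for prime
power moduli \cite{Brink}. That theorem in turn builds on the Combinatorial
Nullstellensatz \cite{Alon} and on Schanuel's work on congruences modulo prime
powers \cite{Schanuel}.

In this note we keep their algorithm and their passage to set functions, and
replace everything after that by the two-paragraph proof of
Theorem~\ref{additive}. It needs no cyclic decomposition, no congruences, no
theorem of Chevalley type and no repeated thinning. The theorem of K\'arolyi
and Szab\'o follows as Theorem~\ref{main}. A second look at the proof gives the
better bound $O(\|f\|n^{m-1})$; see Theorem~\ref{linear}. Our one tool is the
group algebra, used as in Olson's work on the Davenport constant \cite{Olson}.
Other precedents are listed in Remark~\ref{credit}.

The method of \cite{KS} has been carried over to supernilpotent algebras by
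Aichinger \cite{Aichinger}, who reproves the additive result for elementary
abelian groups from the Nullstellensatz. Kawa{\l}ek and Krzaczkowski \cite{KK}
improved his bound. For rings whose size $m$ is a power of the prime $p$ their
exponent is $m^{1+\log_p2}$, which is $m^2$ when $p=2$.

\section{Terminology}

\noindent
{\sl Polynomials.} \
Rings are associative, but need not be commutative or have an identity. A
polynomial over $R$ is an expression built from the variables $x_1,\dots,x_n$
and the elements of $R$ by addition, negation and multiplication. A monomial
is, up to sign, a product of variables and elements of $R$. By distributivity,
every polynomial defines the same function on $R^n$ as some sum of monomials.
The weight of a point of $R^n$ is the number of its nonzero coordinates.
\medskip

\noindent
{\sl Running time.} \
We use the model of \cite{KS}. The ring is fixed, its operations take unit
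time, and implied constants may depend on it. The length $\|f\|$ counts the
operations in the expression $f$, so one substitution costs $O(\|f\|)$. We
assume $n\ge1$ and $\|f\|\ge1$. As in \cite{KS}, $\log$ means $\log_2$.
\medskip

\noindent
{\sl Nilpotency.} \
Let $R^{(i)}$ be the additive subgroup generated by all products of $i$
elements of $R$. The ring is nilpotent of class $\ell$ if $\ell$ is the least
positive integer with $R^{(\ell)}=0$. In that case the chain
$R=R^{(1)}\supseteq\dots\supseteq R^{(\ell)}=0$ decreases strictly, because
after two equal terms it would stay constant. Hence
\begin{equation}\label{index}
|R/R^{(i)}|\ge 2^{i-1}\qquad(1\le i\le\ell).
\end{equation}

\section{A result on set functions}

\noindent
Let $H$ be a finite set and $G$ a finite abelian $p$-group, written additively.
For a function $\varphi$ from the subsets of $H$ to $G$, and for
$U\subseteq H$, put
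$$\ophi(U)=\sum_{X\subseteq U}\varphi(X).$$

\begin{theorem}\label{additive}
There are sets $X_1,\dots,X_s\subseteq H$, with $0\le s<|G|$ and every
$\varphi(X_j)\ne0$, whose union $U$ satisfies $\ophi(U)=\ophi(H)$.
\end{theorem}

\noindent
We work in the group algebra $A=\F_p[G]$. This is the vector space over $\F_p$
with basis $z^a$ $(a\in G)$, made into a commutative ring by the rule
$z^az^b=z^{a+b}$; its identity is $z^0=1$. We say that $z^a$ \emph{occurs} in
an element of $A$ if its coefficient there is nonzero.

\begin{proof}
Put $y_X=z^{\varphi(X)}-1$. For $W\subseteq H$ let $b_W$ be the sum of the
products $\prod_{X\in\mathcal F}y_X$ over all families $\mathcal F$ of sets
whose union is $W$; the empty product is $1$. Multiplying out, we get for every
$U\subseteq H$
\begin{equation}\label{expand}
z^{\ophi(U)}=\prod_{X\subseteq U}(1+y_X)=\sum_{W\subseteq U}b_W.
\end{equation}
Let $v=\ophi(H)$. The case $U=H$ shows that $z^v$ occurs in some $b_W$. Choose
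$U$ minimal under inclusion such that $z^v$ occurs in $b_U$. For this $U$, the
element $z^v$ occurs in exactly one summand on the right of \eqref{expand}, so
it occurs on the left. This means that $\ophi(U)=v$.

Since $b_U\ne0$, we can write $U=X_1\cup\dots\cup X_s$ with
\begin{equation}\label{nonzero}
y_{X_1}\cdots y_{X_s}\ne0.
\end{equation}
In particular no $\varphi(X_j)$ is $0$. The subspaces $V_0=A$ and
$V_j=y_{X_1}\cdots y_{X_j}A$ form a chain
$$V_0\supseteq V_1\supseteq\dots\supseteq V_s\ne0.$$
As $|G|$ is a power of the characteristic,
$y_X^{|G|}=z^{|G|\varphi(X)}-1=0$ for every $X$. Multiplication by a nilpotent
element cannot map a nonzero subspace onto itself, so $V_j=y_{X_j}V_{j-1}$ is
a proper subspace of $V_{j-1}$. Therefore $s<\dim A=|G|$.
\end{proof}

\begin{remark}\label{sharp}
Although we shall not need it, the sharp additive theorem
\cite[Theorem~3.1]{KS} also follows from \eqref{nonzero}, by Olson's
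computation. Let $G$ be the direct sum of cyclic groups with generators
$e_1,\dots,e_r$ of orders $q_1,\dots,q_r$, and put $t_i=z^{e_i}-1$. Then
$t_i^{q_i}=0$, so every monomial in the $t_i$ of degree greater than
$D=\sum_i(q_i-1)$ vanishes. Each $y_X$ has the form $\prod_i(1+t_i)^{n_i}-1$
with $n_i\ge0$, a polynomial in the $t_i$ without constant term. Thus
\eqref{nonzero} forces $s\le D$. If $\varphi$ vanishes on all sets of more than
$k$ elements, we obtain $|U|\le kD$, which is that theorem.
\end{remark}

\begin{remark}\label{credit}
The idea of reading off one coefficient from products of nilpotent elements
$z^a-1$ is Olson's \cite{Olson}. For $\varphi$ supported on singletons, the
expansion \eqref{expand} is used by Pop, Rad and \c{T}urca\c{s}
\cite[Lemma~3.1]{PRT}. Aichinger and Moosbauer \cite{AM} use group rings to
develop a notion of degree and Chevalley--Warning theorems on abelian
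$p$-groups, and their bound for the degree of a composition also comes from
unions of a few small sets. The choice of $U$ is akin to a step in \cite{KK},
where an indicator polynomial is restricted to the variables of one of its
monomials.
\end{remark}

\section{Nilpotent rings}

\noindent
The passage from set functions to rings follows \cite[Section~4]{KS}.

\begin{proposition}\label{sparse}
Let $R$ be a ring of finite size $m$, and let $g$ be a sum of monomials over
$R$, none of which involves more than $k$ distinct variables. Then every value
of $g$ is taken at a point of weight at most $k(m-1)$.
\end{proposition}

\begin{proof}
Suppose that $m$ is a prime power, and fix ${\bf c}\in R^n$. For
$X\subseteq H=\{1,\dots,n\}$ let $\varphi(X)$ be the sum of the values at
${\bf c}$ of those monomials of $g$ whose set of variables is
$\{x_i: i\in X\}$. Let ${\bf c}_U$ agree with ${\bf c}$ on $U$ and be $0$
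elsewhere. A monomial vanishes as soon as one of its variables does, so
$g({\bf c}_U)=\ophi(U)$. Theorem~\ref{additive}, applied to the additive group
of $R$, gives $g({\bf c}_U)=g({\bf c})$ for a union $U$ of at most $m-1$ sets,
each of size at most $k$.

Otherwise $m=m_1m_2$ with coprime $m_1,m_2>1$, and $R$ is the direct product of
the ideals $\{r\in R:m_ir=0\}$, of sizes $m_1$ and $m_2$. Polynomials are
evaluated componentwise, each constant being replaced by its component. By
induction on $m$, the two components of a value of $g$ are taken at points of
weight at most $k(m_1-1)$ and $k(m_2-1)$. The sum of these two points gives the
required value, and its weight is at most $k(m_1+m_2-2)\le k(m-1)$.
\end{proof}

\begin{theorem}[K\'arolyi and Szab\'o]\label{main}
Let $f$ be a polynomial in $n$ variables over a nilpotent ring $R$ of size $m$.
The set of values of $f$ can be computed, and so the existence of a root can be
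decided, in time $O(\|f\|n^{m\log m})$.
\end{theorem}

\begin{proof}
Let $\ell$ be the class of $R$. Monomials with $\ell$ or more variables vanish
identically, so $f$ defines the same function as a sum of monomials with at
most $\ell-1$ variables each. By Proposition~\ref{sparse}, every value of $f$
is taken at a point of weight at most $d=(\ell-1)(m-1)$, and $d\le m\log m$ by
\eqref{index}. There are $O(n^d)$ such points, each given by a list of at most
$d$ positions and entries. Substitute them all into the original expression
$f$; the expansion into monomials is never computed.
\end{proof}

\noindent
So far we have only used that $\dim V_j$ drops at each step. Over a nilpotent
ring it drops by at least $|X_j|$ when the sets are taken in decreasing order
of size, and this removes the logarithm.

\begin{theorem}\label{linear}
Over a nilpotent ring of size $m$, every value of a polynomial $f$ is taken at
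a point of weight less than $m$. Hence the running time in Theorem~\ref{main}
can be reduced to $O(\|f\|n^{m-1})$.
\end{theorem}

\begin{proof}
Write $f$ as a sum of monomials. Direct factors of a nilpotent ring are
nilpotent, so the induction in Proposition~\ref{sparse} allows us to assume
that $m$ is a power of a prime $p$. Given ${\bf c}$, define $\varphi$ as in
that proposition, and take $U$ and $X_1,\dots,X_s$ from the proof of
Theorem~\ref{additive}. Then $f({\bf c}_U)=f({\bf c})$. Reordering the $X_j$
and discarding an empty one preserves both $U$ and \eqref{nonzero}, so we may
form the chain of subspaces $V_j$ with $|X_1|\ge\dots\ge|X_s|\ge1$.

Fix $j$, and put $i=|X_j|$ and $K=R^{(i)}$. The subgroup $K$ contains
$\varphi(X_1),\dots,\varphi(X_j)$. In particular $K\ne0$, so by \eqref{index}
its index $t$ in $R$ satisfies $t\ge2^{i-1}\ge|X_j|$. Both $V_{j-1}$ and $V_j$
have the form $wA$ with $w$ in the subalgebra $B=\F_p[K]$. With $a$ running
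over representatives of the $t$ cosets of $K$, we have $A=\bigoplus_a z^aB$ and
hence $wA=\bigoplus_a z^awB$, a space of dimension $t\dim(wB)$. The positive
integer $\dim V_{j-1}-\dim V_j$ is therefore a multiple of $t$, and so is at
least $|X_j|$. Summing over $j$ gives
\[
|U|\le\sum_{j=1}^s|X_j|\le\dim V_0-\dim V_s\le m-1.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aichinger}
E. Aichinger, Solving systems of equations in supernilpotent algebras,
arXiv:1901.07862 (2019).

\bibitem{AM}
E. Aichinger and J. Moosbauer, Chevalley Warning type results on abelian
groups, arXiv:1912.08448 (2019).

\bibitem{Alon}
N. Alon, Combinatorial Nullstellensatz, \emph{Combin. Probab. Comput.}
\textbf{8} (1999), 7--29.

\bibitem{Brink}
D. Brink, Chevalley's theorem with restricted variables, \emph{Combinatorica}
\textbf{31} (2011), 127--130.

\bibitem{Foldvari}
A. F\"oldv\'ari, The complexity of the equation solvability problem over
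semipattern groups, arXiv:1603.05788 (2016).

\bibitem{GR}
M. Goldmann and A. Russell, The complexity of solving equations over finite
groups, \emph{Inform. and Comput.} \textbf{178} (2002), 253--262.

\bibitem{Horvath}
G. Horv\'ath, The complexity of the equivalence and equation solvability
problems over nilpotent rings and groups, \emph{Algebra Universalis}
\textbf{66} (2011), 391--403.

\bibitem{KS}
Gy. K\'arolyi and Cs. Szab\'o, Evaluation of polynomials over finite rings via
additive combinatorics, \emph{Publ. Mat.} \textbf{66} (2022), 197--205.
Numbering follows arXiv:1809.06543.

\bibitem{KK}
P. Kawa{\l}ek and J. Krzaczkowski, Even faster algorithms for CSAT over
supernilpotent algebras, \emph{Proc. MFCS 2020}, LIPIcs, Article 55;
arXiv:2002.08634.

\bibitem{Olson}
J. E. Olson, A combinatorial problem on finite abelian groups, I,
\emph{J. Number Theory} \textbf{1} (1969), 8--10.

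\bibitem{PRT}
C. G. Pop, G. C. Rad and G. C. \c{T}urca\c{s}, Integral zero-sum incidence
identities and Davenport constants in rank three, arXiv:2611.20197 (2026).

\bibitem{Schanuel}
S. H. Schanuel, An extension of Chevalley's theorem to congruences modulo prime
powers, \emph{J. Number Theory} \textbf{6} (1974), 284--290.

\end{thebibliography}

\end{document}
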